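# Non-planar smooth limits of plane curves of prime degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVleming and Stapleton conjectured that every smooth limit of plane curves of prime degree p is a Cartier divisor in a Manetti surface, and hence is planar unless p is a Markov number. We disprove both statements. They fail for p = 17, and in fact for more than two thirds of all primes. We also prove a corrected form of the conjecture, and we extend Horikawa's smooth limits of quintic surfaces to all degrees d ≡ 1 mod 4.

## 1. Introduction

We work over ℂ. For d ≥ 4 put $g_d=(d-1)(d-2)/2$, and let $\mathcal P_d\subset M_{g_d}$ be the locus of smooth plane curves of degree d. A *smooth limit of degree d* is a curve in the closure of $\mathcal P_d$ in $M_{g_d}$. For which d is every smooth limit planar? This is the analogue for curves of a question of Mori [Mo] on hypersurfaces of prime degree.

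A *Markov triple* is a positive integer solution of a² + b² + c² = 3abc, and its entries are *Markov numbers*. A *Manetti surface* is a degeneration of ℙ² with quotient singularities. Hacking and Prokhorov [HP], building on Manetti [Ma], showed that these are the planes ℙ(a², b², c²) and their ℚ-Gorenstein partial smoothings.

### Previously known results

Non-planar smooth limits exist when d is composite [Mo] and when d = 5 (Griffin [Gr]). DeVleming and Stapleton [DS] constructed them for every Markov number d > 2, and proved that there are none for d = 7. They made two conjectures, the first of which implies the second.

> **Conjecture 1** ([DS, Conjecture B]). Any smooth limit of plane curves of prime degree is a Cartier divisor in a Manetti surface.
>
> **Conjecture 2** ([DS, Conjecture C]). If a prime p is not a Markov number, then any smooth limit of degree p is planar.

Canedo and Urzúa [CU] recently classified the degenerations of ℙ² with rational singularities, assuming Wahl's conjecture, which has since been proved [BPSS, PS]. They note that their classification is consistent with Conjectures 1 and 2.

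To my knowledge, Markov primes were the only primes known to admit non-planar limits. For surfaces in ℙ³, the only known prime degree with a smooth limit that is not a hypersurface was 5, by Horikawa [Ho]. See [OS] for higher dimensions.

### New results

**Theorem A.** *Let d = n²s + 1 with n ≥ 2 and s ≥ 1. There is a smooth limit of degree d with gonality at most d − 1 − ns. In particular, $\mathcal P_d$ is not closed whenever d − 1 is not squarefree.*

**Theorem B.** *Let (a, b, n) be a Markov triple with a, b < n. If d > n and bd ≡ a mod n², then there is a non-planar smooth limit of degree d.*

**Corollary C.** *Conjectures 1 and 2 are false. Both fail for p = 17, 19, 37, 41, 53, …, and for a set of primes of lower density greater than 0.669.*

Our examples are covers of other curves. The next theorem shows that every counterexample must be such a cover.

**Theorem D.** *Let C be a smooth limit of prime degree p ≥ 5. Then at least one of the following holds.*

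1. *C is a Cartier divisor in a Manetti surface, and either C is planar or p is a Markov number.*
2. *C has a morphism of degree m onto a curve of positive genus, with 2 ≤ m < p/3.*

*In particular, both conjectures hold for limits with simple Jacobian.*

**Theorem E.** *For every d ≥ 5 with d ≡ 1 mod 4, there is a smooth projective family whose generic fibre is a surface of degree d in ℙ³ and whose special fibre does not embed in ℙ³.*

Only Theorem D uses the preprints [CU] and [BPSS]. We do not determine every d for which $\mathcal P_d$ is closed. For d ≤ 30, the degrees left open are 11 and 23.

### The idea

The key tool of [HP] is that a Manetti surface has no local-to-global obstructions to deformation. So we may prescribe its smoothing at a singular point, and we choose

$$(xy=z^n-t^n)/\mu_n .$$

In this threefold the divisor x = 0 meets the fibre t = 0 in a curve of multiplicity n. Upstairs, however, it consists of n smooth sheets that μₙ permutes freely. Its normalization is therefore a *smooth* family.

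Thus smooth limits can come from multiple curves through the singular point, whereas [DS] uses curves that avoid it. Globalizing this picture proves Theorem B. Theorem A comes from writing the case n = 2 in coordinates and replacing the cone over a conic by the cone over a plane curve of degree n. Theorem D uses a second tool of [Ma] and [HP], a ruling of the resolution with a single horizontal exceptional curve.

The equations in §2 use Mori's substitution [Mo] and have the shape of Tono's equations for rational cuspidal curves of degree n²s + 1 [To]. Those in §5 generalize the quintic families of Griffin and Reid (see [OS, §7]).

We use Max Noether's theorem [Ha]: a smooth plane curve of degree d ≥ 4 has gonality d − 1, and its only $g^2_d$ is cut out by lines. Except in §4, T denotes Spec ℂ[[t]].

## 2. Proof of Theorem A

**Lemma 2.1.** *Let 𝒵 be an affine T-scheme of finite type that is smooth over T along its special fibre Z₀. Suppose that Z₀ is an irreducible curve of geometric genus $g_d$. Suppose also that the generic fibre is an open subscheme of {F = 0} ⊂ 𝔸², where deg F ≤ d. Then the smooth projective model of Z₀ is a smooth limit of degree d.*

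*Proof.* Replace 𝒵 by a smooth irreducible open neighbourhood of Z₀. Its generic fibre is a smooth irreducible curve, and has a rational point by Hensel's lemma. It is therefore geometrically irreducible. Its closure in ℙ² has degree at most d, so its geometric genus g′ is at most $g_d$. Equality holds only if this closure is smooth of degree d.

Compactify 𝒵 over T and perform semistable reduction. Since 𝒵 is smooth over T, the resulting nodal special fibre has a component birational to Z₀. That fibre has arithmetic genus g′, so $g'\ge g_d$.

Hence $g'=g_d$, and the generic curve is a smooth plane curve of degree d. The component of genus $g_d$ must be smooth, and the other components form rational trees. Contracting these trees proves the lemma. ∎

Let d = n²s + 1. Choose μ ∈ ℂ general, and then λ ∈ ℂ general. Put

$$h=z^{n-1}-1,\qquad P=w^s+\mu,\qquad Q=z^{ns-n+2}.$$

Define 𝒵 inside the open set yh ≠ 0 of $\mathbb A^4_{y,z,w,\xi}\times T$ by

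$$y^n+h=t^nw,\qquad yP+hQ=t\xi,\qquad \xi^n=wP^n+\lambda h. \tag{1}$$

**The generic fibre.** When t is invertible, the first two equations eliminate w and ξ. Multiplying the third by tⁿ gives

$$(yP+hQ)^n=(y^n+h)P^n+\lambda t^nh .$$

After division by h this reads F = 0, where

$$F=\frac{(yP+hQ)^n-(yP)^n}{h}-P^n-\lambda t^n .$$

By the binomial theorem, F is a polynomial in y and z. Since w has degree n, the polynomial P has degree ns, and both yP and hQ have degree ns + 1. Therefore

$$\deg F\le n(ns+1)-(n-1)=d .$$

**The special fibre.** Set t = 0 and η = ξ/y. Then h = −yⁿ, and (1) becomes a tower of cyclic covers:

$$
\begin{aligned}
\Gamma:&\quad y^n=1-z^{n-1},\\
B:&\quad w^s=\varphi-\mu, &&\text{where }\varphi=y^{n-1}Q,\\
C:&\quad \eta^n=\psi-\lambda, &&\text{where }\psi=w\,(y^{n-2}Q)^n .
\end{aligned}
$$

We use the same letters for the smooth projective models.

The curve Γ is a smooth plane curve of degree n with one point at infinity. There y and z have poles of orders n − 1 and n. So φ has a single pole, of order

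$$(n-1)^2+n(ns-n+2)=d .$$

For general μ, the function φ − μ has d simple zeros. Since gcd(s, d) = 1, the cover B → Γ is totally ramified at these zeros and at infinity, and is unramified elsewhere. Thus B is irreducible, its affine model is smooth, and

$$2g(B)-2=sn(n-3)+(s-1)(d+1).$$

At the unique point of B at infinity, w has a pole of order d, and $y^{n-2}Q=\varphi/y$ has a pole of order s(d + 1 − n). Hence ψ has a single pole, of order

$$e=d+ns(d+1-n)\equiv1\pmod n .$$

For general λ, the cover C → B is therefore totally ramified at e + 1 points and unramified elsewhere. So C is irreducible and its affine model is smooth. Using n²s = d − 1, we compute

$$
\begin{aligned}
2g(C)-2&=n\bigl(2g(B)-2\bigr)+(n-1)(e+1)\\
&=(d-1)(n-3)+(ns-1)(d+1)+(d-1-ns)(d+1-n)\\
&=(d-1)(d-2)-2 .
\end{aligned}
$$

Thus $g(C)=g_d$.

At t = 0, the three equations (1) cut out a smooth curve scheme-theoretically in an open subset of 𝔸⁴. Hence 𝒵 is smooth over T along Z₀. By Lemma 2.1, C is a smooth limit of degree d.

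Finally, the function y has degree ns(n − 1) = d − 1 − ns on C. This is less than d − 1, so C is not planar. ∎

**Example.** Take n = 4 and s = 1. For general μ and λ, the curve

$$y^4+z^3=1,\qquad \eta^4=(y^3z^2-\mu)\,y^8z^8-\lambda$$

is a cyclic fourfold cover of a plane quartic, totally ramified at 74 points. It has genus 120 and gonality at most 12, and it is a limit of smooth plane curves of degree 17.

## 3. Proofs of Theorem B and Corollary C

### 3.1. The surface

Let S be the Manetti surface obtained from ℙ(a², b², n²) by a ℚ-Gorenstein deformation that is locally trivial at (0:0:1) and smooths the other singular points. We use the following facts from [HP] and [DS].

**(S1)** S has one singular point o, of type $\frac1{n^2}(1,nk-1)$ with gcd(k, n) = 1. In orbifold coordinates u, v, put x = uⁿ, y = vⁿ and z = uv. Then the singularity is (xy = zⁿ)/μₙ, with weights (1, −1, k).

**(S2)** Every ℚ-Gorenstein deformation of the germ (S, o) extends to S. The generic fibre of a ℚ-Gorenstein smoothing is ℙ².

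**(S3)** Cl(S) = ℤA, where A² = 1/n² and $-K_S\sim 3nA$. The divisor jA is Cartier exactly when n² divides j.

**(S4)** The sheaf 𝒪(jab) on ℙ(a², b², n²) deforms to $\mathcal O_S(jA)$, and all its sections extend. Moreover H¹(S, jA) = 0 for all j, and h⁰(S, nA) = 3.

**Lemma 3.1.** *Under the hypotheses of Theorem B, the system |dA| has no base point other than o. A general member B is smooth and irreducible, and near o it is {u = 0} in suitable orbifold coordinates.*

*Proof.* The hypotheses give dab = a² + jn² for an integer j ≥ 0. On the orbifold chart at (0:0:1), the section $x_0x_2^j$ of 𝒪(dab) is a coordinate function.

Having nonzero differential at the origin of the chart is an open condition. By (S4), it holds for some section of $\mathcal O_S(dA)$, and hence for a general one. Such a section is a semi-invariant function on the chart, so we may take it as the coordinate u. Let B be its divisor.

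Now let q ≠ o be a point of S. Since h⁰(nA) = 3, there is an integral curve E through q with E ∼ eA and 0 < e ≤ n. We have $H^1(\mathcal O_S)=0$ and $H^2(-E)=H^0(K_S+E)^*=0$. Hence $H^1(\mathcal O_E)=0$, and E ≅ ℙ¹.

The sheaf $\mathcal M=\mathcal O_S(B)/\mathcal O_S(B-E)$ is torsion-free of rank one on E, so it is a line bundle. All its sections lift to S, by (S4). To show that q is not a base point, it therefore suffices to prove deg ℳ ≥ 0.

This is clear if E ⊄ B. Suppose instead that B = E + B′ with B′ effective. The curve E passes through o, because it is not Cartier. Since B is reduced and has a single branch at o, the divisor B′ misses o. Thus B′ is Cartier, and

$$\deg\mathcal M=\deg\bigl(\mathcal O_S(E)/\mathcal O_S\bigr)+B'\cdot E .$$

The sheaf $\mathcal O_S(E)/\mathcal O_S$ has no H¹, because $H^1(S,E)=H^2(\mathcal O_S)=0$. So the first term is at least −1. The second term is an integer, and it is positive because d > e. Hence deg ℳ ≥ 0.

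By Bertini's theorem, B is smooth away from o. At o it is a quotient of a smooth curve, so it is smooth there too. It is ample, hence connected, hence irreducible. ∎

### 3.2. Deforming the multiple curve nB

By (S2), there is a smoothing 𝒮 → T of S to ℙ² whose completion at o is

$$(xy=z^n-t^n)/\mu_n,\qquad\text{with weights }(1,-1,k,0). \tag{2}$$

On the μₙ-cover, the preimage of B is {x = z = t = 0}.

Let ℋ be the closure of a line in the generic fibre. The divisor S is irreducible and principal, so $3\mathcal H\sim-K_{\mathcal S}$. Hence ℋ is ℚ-Cartier and restricts to the class nA on S.

The cover in (2) is an isolated three-dimensional hypersurface singularity, so its local class group is torsion-free. Therefore 𝒪(jℋ) is locally an eigensheaf for the μₙ-action. In particular, its restriction to S is $\mathcal O_S(jnA)$.

Put ℒ = 𝒪(dℋ), so that $\mathcal L|_S=\mathcal O_S(nB)$. Let $\mathcal L_j\subset\mathcal L$ be the subsheaf of sections with multiplicity at least j at the generic point of the curve B ⊂ 𝒮. For j ≥ 1, we claim that the following sequence is exact:

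$$0\to\mathcal L_{j-1}\xrightarrow{\ t\ }\mathcal L_j\to\mathcal O_S((n-j)B)\to0. \tag{3}$$

Only surjectivity at o needs proof. There the right-hand sheaf is generated by the monomials $x^\alpha y^\beta z^\gamma$ of the appropriate character with nα + γ ≥ j. On the threefold, z has multiplicity 1 along B, and x = (zⁿ − tⁿ)/y has multiplicity n. So these monomials lift to $\mathcal L_j$, which proves the claim.

By induction on j, the same argument shows that on the cover

$$\mathcal L_j\subset\bigl(x^\alpha z^\gamma t^\delta:\ n\alpha+\gamma+\delta\ge j\bigr). \tag{4}$$

By (S4) and Nakayama's lemma, H¹(ℒ) = 0. Then (3) and (S4) give $H^1(\mathcal L_j)=0$ for all j. Taking j = n in (3), we can lift $1\in H^0(\mathcal O_S)$ to a section $\sigma\in H^0(\mathcal L_n)$. We may replace σ by σ + tⁿτ for any τ ∈ H⁰(ℒ).

The divisor 𝒞 = {σ = 0} has special fibre nB, and its generic fibre is a plane curve of degree d. We now show that, for general τ, its normalization is smooth over T.

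**Away from o.** Let (ρ, t) be the local ideal of B in 𝒮. Up to a unit,

$$\sigma=\rho^n+c_1\rho^{n-1}t+\dots+c_nt^n$$

with regular functions $c_i$. Adjoining ζ = ρ/t gives a finite modification of 𝒞 that is an isomorphism for t ≠ 0. Its special fibre is the curve

$$\zeta^n+c_1|_B\,\zeta^{n-1}+\dots+c_n|_B=0$$

in B × 𝔸¹. Changing σ by tⁿτ adds $\tau|_B$, up to a unit, to the constant term.

The map H⁰(ℒ) → H⁰(S, nB) is onto, and |nB| has no base point away from o by Lemma 3.1. By Bertini's theorem, this curve is smooth for general τ. The modification is then smooth over T, and is the normalization.

**At o.** On the cover, $\sigma|_S$ is a unit times x. By (3) and (4), up to a unit we can write

$$\sigma=x+t\sum_{i=0}^{n-1}r_i\,z^it^{n-1-i}$$

with regular functions $r_i$. Adjoin ζ = z/t and χ = x/tⁿ. The equations become

$$z=t\zeta,\qquad x=t^n\chi,\qquad \chi y=\zeta^n-1,\qquad \chi=-\sum_{i=0}^{n-1} r_i\zeta^i .$$

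The last two give a monic equation for ζ. So this modification is again finite, and it is an isomorphism for t ≠ 0.

There are n points over the origin, given by ζⁿ = 1. At each of them, (y, t) are local coordinates by the implicit function theorem. The group μₙ acts on ζ with weight k, which is prime to n, so it permutes these points freely. The quotient is therefore smooth over T.

We have obtained a smooth proper family $\tilde{\mathcal C}\to T$ whose generic fibre is a plane curve of degree d. Its special fibre C is a cover of B of degree n.

### 3.3. The curve C is not planar

Let $\ell_0,\ell_1,\ell_2$ be a basis of H⁰(𝒮, ℋ). Their restrictions to B are linearly independent, because nA − B ∼ (n − d)A is not effective.

Let $D\subset\tilde{\mathcal C}$ be the closure of the divisor of $\ell_0$ on the generic fibre. It has degree d over T. The functions $1,\ \ell_1/\ell_0,\ \ell_2/\ell_0$ are sections of 𝒪(D). On C they restrict to three independent functions pulled back from B.

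So C has a $g^2_d$ whose associated map factors through the cover C → B of degree n ≥ 2. By Noether's theorem, C is not planar. This proves Theorem B. ∎

### 3.4. Proof of Corollary C

The listed primes are not Markov numbers, and Theorem A applies to each of them.

For the density statement, define $\Omega_\ell\subset(\mathbb Z/\ell^2)^\times$ for each prime ℓ by

$$\Omega_5=\{1,2,13\},\qquad \Omega_{13}=\{1,5,34\},\qquad \Omega_\ell=\{1\}\ \text{ otherwise}.$$

Let p > 13 be a prime whose class modulo ℓ² lies in $\Omega_\ell$ for some ℓ. Then $\mathcal P_p$ is not closed. For the class 1 this is Theorem A. For the other classes it is Theorem B, applied to the triples (2,1,5), (1,2,5), (5,1,13) and (1,5,13).

Apply the prime number theorem for arithmetic progressions to finitely many ℓ at a time. The remaining primes have upper density at most

$$\prod_\ell\Bigl(1-\frac{|\Omega_\ell|}{\ell(\ell-1)}\Bigr)=\frac{17}{19}\cdot\frac{153}{155}\cdot\prod_\ell\Bigl(1-\frac1{\ell(\ell-1)}\Bigr)<0.331 .$$

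Here the last product is Artin's constant 0.37395….

There are only O((log X)²) Markov numbers up to X [Za], so they have density zero among the primes. Finally, for each prime, failure of Conjecture 2 implies failure of Conjecture 1. ∎

## 4. Proof of Theorem D

Let C be a smooth limit of degree d ≥ 4, arising from a family over the germ T of a smooth curve. We use the primality of d only in Step 3.

**Step 1: the stable limit of the pair is smooth along C.** After a base change, the family of pairs (ℙ², Cₜ) extends to a stable family (𝒴, 𝒟) → T [Ko]. This means that (𝒴, 𝒟 + Y₀) is log canonical and $K_{\mathcal Y}+\mathcal D$ is relatively ample. The special fibre (Y₀, D₀) is semi-log canonical. Moreover Y₀ is Du Bois, so $H^1(\mathcal O_{Y_0})=0$ [KK].

Apply adjunction to the normalization $\mathcal D^\nu$. The different is effective and supported in the special fibre, and its sum with that fibre has coefficients at most 1. So the different is zero, and $\mathcal D^\nu\to T$ is a family of stable curves. Its special fibre must be C.

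The divisor D₀ is reduced, and Y₀ is smooth at its generic points. Hence D₀ is irreducible with normalization C, and

$$(K_{\mathcal Y}+\mathcal D)\cdot D_0=2g_d-2 .$$

Let Y′ be the normalization of the component of Y₀ containing D₀, and let Δ be its conductor divisor. By the displayed equality, the different on C of the log canonical pair (Y′, Δ + D₀) has degree zero, so it vanishes.

By the classification of log canonical surface pairs, Y′ and D₀ are smooth along D₀, and Δ misses D₀. Thus D₀ = C lies in the smooth locus of Y₀, and C² = d².

**Step 2: contraction to a normal surface.** Since $d^2>2g_d$, the bundles $\mathcal O_C(jC)$ are nonspecial and globally generated for j ≥ 1. By induction, H¹(Y₀, jC) = 0 for all j ≥ 0.

Let $\mathcal R=\bigoplus_{j\ge0}H^0(\mathcal Y,j\mathcal D)$, and let $\sigma\in\mathcal R_1$ define 𝒟. The vanishing gives

$$R:=\mathcal R/(t)=\bigoplus_{j\ge0}H^0(Y_0,jC),\qquad R/(\sigma)=\bigoplus_{j\ge0}H^0(C,\mathcal O_C(jC)).$$

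The last ring is a finitely generated normal domain, and σ is a nonzerodivisor of positive degree. Therefore R is also a finitely generated normal domain.

So 𝒳 = Proj ℛ is a flat projective degeneration of ℙ² with normal special fibre X. The system |𝒟| is free, and the morphism 𝒴 → 𝒳 contracts only curves disjoint from 𝒟. It is thus an isomorphism near 𝒟, and C lies in the smooth locus of X.

Since X is irreducible and principal in 𝒳, we have $dK_{\mathcal X}+3\mathcal D\sim0$. Restricting to X gives

$$dK_X\sim-3C. \tag{5}$$

In particular, the index of every singular point of X divides d.

**Step 3: X has only rational singularities.** We use [CU, Theorem 1.1 and the paragraph following it], whose hypothesis is Wahl's conjecture, proved in [BPSS]. It says that X is either a Manetti surface or one of six surfaces, each of which has a singular point of index 8, 9, 16 or 58.

For prime d = p, relation (5) excludes the six surfaces. So X is a Manetti surface. If X ≠ ℙ², it has a singular point whose index is a Markov number greater than 1, and that index must be p. This gives alternative 1.

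**Step 4: X has a non-rational singularity.** Let $\pi:\tilde X\to X$ be the minimal resolution. By (5) and duality, $H^2(\mathcal O_X)=0$. Since $\chi(\mathcal O_X)=1$, we also have $H^1(\mathcal O_X)=0$. The Leray spectral sequence then gives

$$h^1(\mathcal O_{\tilde X})=h^0(R^1\pi_*\mathcal O_{\tilde X})>0 .$$

The curve C is nef and $K_{\tilde X}\cdot C<0$. So $\tilde X$ is ruled over a curve B of positive genus. Let F be a general fibre, and put m = C·F. Then m ≥ 1, because C² > 0.

By (5) and the minimality of π,

$$K_{\tilde X}\equiv-\tfrac3d\,C-Z,$$

where Z is effective and exceptional. Intersecting with F gives

$$2=\frac{3m}{d}+Z\cdot F. \tag{6}$$

Some exceptional curve is horizontal. Otherwise the ruling would descend to X, contradicting $H^1(\mathcal O_X)=0$.

Any horizontal exceptional curve E has positive genus, so its coefficient c in Z is at least 1. Indeed, c < 1 would give

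$$0=(K_{\tilde X}+Z)\cdot E\ge 2p_a(E)-2+(c-1)E^2>0 .$$

Now (6) shows that m ≤ d/3. It also shows that there is exactly one horizontal exceptional curve, and that this curve is a section.

It remains to prove m ≥ 2. Take a smooth surface $\hat Y$ that dominates both $\tilde X$ and Y′ and agrees with them near C. The ample divisor $K_{Y'}+\Delta+C$ pulls back to $K_{\hat Y}+\hat\Delta+C$. Here $\hat\Delta$ is exceptional over X and has coefficients at most 1, so $\hat\Delta\cdot F\le1$. Intersecting with F gives 0 < −2 + m + 1, that is, m ≥ 2.

For a prime p ≥ 5, the bound m ≤ p/3 is strict. This gives alternative 2. In that case 0 < g(B) < g(C), so the Jacobian of C is not simple. ∎

## 5. Proof of Theorem E

Write d = 4k + 1. Give ℙ(1,1,1,1,2) the coordinates x, y, z, v, w, and let

$$\mathcal S=\{xz-y^2=t^2w\}\subset\mathbb P(1,1,1,1,2)\times T .$$

The generic fibre is ℙ³. The special fibre is S = ℙ(1,1,2,4), via $x=u_1^2,\ y=u_1u_2,\ z=u_2^2$. It is smooth away from the curve Σ = {x = y = z = 0}.

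Choose general forms P, Q of degree 2k in x, y, z, v, w. They have no common zero on Σ. By Bertini's theorem, the surface $B=\{u_1P+u_2Q=0\}\subset S$ is smooth away from Σ. Choose a general form G of degree d, and put

$$f=xP^2+2yPQ+zQ^2,\qquad \mathcal V=\{f=t^2G\}\subset\mathcal S .$$

The generic fibre of 𝒱 is a surface of degree d in ℙ³, and the special fibre is 2B.

Put y′ = yP + zQ. The identity $zf-y'^2=P^2(xz-y^2)$ shows that β = y′/t satisfies

$$\beta^2=zG-wP^2 \tag{7}$$

on 𝒱. We check that the normalization of 𝒱 is smooth over T. By the symmetry (x, P) ↔ (z, Q), it suffices to consider two kinds of points.

*Points with z ≠ 0.* Here y′ is a local equation of the smooth surface B in S. Adjoining β gives a finite modification of 𝒱 whose special fibre is the double cover (7) of B. It is smooth for general G, by Bertini's theorem.

*Points of Σ with P ≠ 0.* On the ambient orbifold chart we may replace the coordinates (x, y, z) by (f, y′, z), since the Jacobian determinant along Σ is P³. The modification is defined by f = t²G, y′ = tβ and (7). Its special fibre is the hypersurface (7) in the smooth space f = y′ = 0. Over Σ we have z = 0, and there are two cases:

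- If w ≠ 0, then β ≠ 0, so the derivative of (7) in β is nonzero.
- If w = 0, we work in the chart v = 1, where the derivative of (7) in w is ±P² ≠ 0.

At the orbifold point (0:0:0:0:1), the group μ₂ acts freely on the modification, because β has odd degree and is nonzero there.

So the normalization is a smooth projective family. Its special fibre V is connected, and is a double cover of B. In particular, B is irreducible.

Let L be the limit of 𝒪(1) on V, so that $K_V\sim(d-4)L$. The sections x, y, z, v of L are linearly independent, since B has weighted degree d > 2 in ℙ(1,1,2,4).

Suppose that V embeds in ℙ³. Its geometric genus forces its degree to be d. Its Picard group is then torsion-free, so $L\cong\mathcal O_V(1)$, and x, y, z, v form a basis of H⁰(V, L). But xz = y², so V lies on a quadric. This is impossible for d ≥ 5. ∎

In dimension at least 3, the forms P and Q have common zeros on Σ and this argument fails. We make no claim about Mori's original question in those dimensions.

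## References

[BPSS] M. Beke, H. Park, D. Shin, A. I. Stipsicz, *Normal complex surface singularities with rational homology disk smoothings*, arXiv:2610.20991.

[CU] M. Canedo, G. Urzúa, *Degenerations of the complex projective plane with only rational singularities*, arXiv:2607.19348.

[DS] K. DeVleming, D. Stapleton, *Smooth limits of plane curves of prime degree and Markov numbers*, J. Éc. polytech. Math. 11 (2024), 683–731.

[Gr] E. Griffin, *Families of quintic surfaces and curves*, Compositio Math. 55 (1985), 33–62.

[HP] P. Hacking, Yu. Prokhorov, *Degenerations of del Pezzo surfaces I*, arXiv preprint (2005). See also *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010), 169–192.

[Ha] R. Hartshorne, *Generalized divisors on Gorenstein curves and a theorem of Noether*, J. Math. Kyoto Univ. 26 (1986), 375–386.

[Ho] E. Horikawa, *On deformations of quintic surfaces*, Invent. Math. 31 (1975), 43–85.

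[Ko] J. Kollár, *Families of Varieties of General Type*, Cambridge University Press, 2023.

[KK] J. Kollár, S. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. 23 (2010), 791–813.

[Ma] M. Manetti, *Normal degenerations of the complex projective plane*, J. Reine Angew. Math. 419 (1991), 89–118.

[Mo] S. Mori, *On a generalization of complete intersections*, J. Math. Kyoto Univ. 15 (1975), 619–646.

[OS] J. C. Ottem, S. Schreieder, *On deformations of quintic and septic hypersurfaces*, arXiv:1810.12711.

[PS] H. Park, D. Shin, *Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf*, arXiv:2610.21092.

[To] K. Tono, *Rational unicuspidal plane curves with $\bar\kappa=1$*, RIMS Kôkyûroku 1233 (2001), 82–89.

[Za] D. Zagier, *On the number of Markoff numbers below a given bound*, Math. Comp. 39 (1982), 709–723.
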